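\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\let\epsilon\varepsilon
\let\phi=\varphi

\begin{document}

\title{Entire curves in the complement of $2n-1$ ample divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levin conjectured that an entire curve which omits $n+2$ ample divisors in general position on an $n$-dimensional projective variety is algebraically degenerate. For divisors of arbitrary numerical classes, Autissier proved degeneracy with $2n$ divisors. We show that $2n-1$ divisors suffice, provided that no $n$-fold intersection is concentrated at a point. If the divisors cross normally and their Seshadri constants at the $n$-fold points exceed 2, then the complement is even Kobayashi hyperbolic, and both $2n-1$ and 2 are optimal. Under either hypothesis this proves Levin's conjecture in dimension three.
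\end{abstract}

\maketitle

\section{Introduction}
In Section 5 of \cite{L}, Levin proposes higher dimensional forms of the theorems of Picard and Siegel. Suppose that $X$ is a complex projective variety of dimension $n$, and that $D_1,\ldots,D_q$ are effective ample divisors on $X$ in general position. His conjecture predicts that when $q\ge n+2$, there is a proper Zariski closed subset of $X$ which contains every entire curve in $X\setminus(D_1\cup\cdots\cup D_q)$. For divisors with normal crossings this is a case of the logarithmic Green--Griffiths--Lang conjecture. Levin proves it on nonsingular surfaces, building on the method of Corvaja and Zannier \cite{CZ}. Autissier \cite{A} obtains the conclusion for $2n$ properly intersecting ample divisors in every dimension $n\ge 2$. The first case left open is thus that of five divisors on a threefold.

Our object here is to pass from $2n$ to $2n-1$ divisors, with no relation assumed among their numerical classes.

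Much more is known when there are such relations. Noguchi and Winkelmann \cite{NW} prove degeneracy when $q>n+\rho$, where $\rho$ is the rank of the group generated by the classes of the $D_i$. Noguchi, Winkelmann and Yamanoi \cite{NWY} treat $n+1$ hypersurfaces with normal crossings in $\PP^n$ whose total degree is at least $n+2$. Berteloot and Duval \cite{BD} study the hyperbolicity of the complement of three plane curves by a renormalization argument. These proofs start from nonconstant units or logarithmic 1-forms on the complement, and there may be none when the classes of the $D_i$ are independent. Heier and Levin \cite{HL} obtain results which depend on the position of the classes in the nef cone. In a different direction, jet differentials give hyperbolicity for a general divisor of large degree (Brotbek and Deng \cite{BrD}), and degeneracy on surfaces of log general type whose logarithmic Chern numbers satisfy $\overline c_1^2>\overline c_2$ (El Goul \cite{EG}).

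We now describe the difficulty, and how we deal with it. Eremenko and Sodin \cite{ES} study an entire curve in $\PP^n$ by rescaling the logarithms of its distances to the omitted hypersurfaces and taking limits, which are subharmonic functions. Since the hypersurfaces have proportional classes, the Riesz measures of these functions are proportional. For arbitrary ample divisors the measures are only comparable. In Section \ref{SecFam} we recover proportionality by rescaling a second time, at a typical point of the measures. The limit then has a very simple form: it looks like a copy of $\CC^*$ whose two ends between them lie on all of the divisors. With $2n-1$ divisors, one of the ends is forced to be a point where $n$ divisors meet. It remains to bound how closely the curve can approach these finitely many points.

There are two ways to do this. The first is global. In Section \ref{SecIneq} we prove an inequality for the median of $2n-1$ subharmonic functions, which says that the proximity of the curve to the $n$-fold points is a definite fraction of its characteristic function. In Section \ref{SecDeg} we bound this proximity from above by comparing a multiplicity with a volume, as in the work of McKinnon and Roth \cite{MR} and of Ru and Wang \cite{RW}. We obtain the following theorem. For a set $I$ of $n$ indices, $(D_I)$ is the intersection number of the $D_i$ with $i\in I$, and $e_x(D_I)$ is their intersection multiplicity at a point $x$.

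\begin{Theorem}(Theorem \ref{TheoremDeg}) For all integers $n\ge 2$ and $\Lambda\ge 1$ there is a constant $c>0$ with the following property. Suppose that $D_1,\ldots,D_{2n-1}$ are effective ample Cartier divisors on an $n$-dimensional complex projective variety $X$, any $n$ of which meet in a finite set, and that
\begin{enumerate}
\item[1)] there are an ample Cartier divisor $H$ and positive integers $t_i$ such that $t_iD_i-H$ and $\Lambda H-t_iD_i$ are ample for all $i$,
\item[2)] $e_x(D_I)\le c\,(D_I)$ for all sets $I$ of $n$ indices and all $x\in\bigcap_{i\in I}D_i$.
\end{enumerate}
Then there is a proper Zariski closed subset of $X$ which contains every entire curve in $X\setminus\bigcup D_i$.
\end{Theorem}

Condition 1) always holds for some $\Lambda$, which depends only on the rays spanned by the classes of the $D_i$. The variety and the divisors may be singular, and the divisors may be tangent to one another.

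The second way is local, and is carried out in Section \ref{SecHyp}. It uses the positivity of the $D_i$ on the blow up of an $n$-fold point, and it excludes all entire curves.

\begin{Theorem}(Corollary \ref{CorSNC}) Suppose that $X$ is a nonsingular complex projective variety of dimension $n\ge 2$, and that $D=D_1+\cdots+D_{2n-1}$ is a simple normal crossings divisor with each $D_i$ ample. Suppose that the Seshadri constant $\epsilon(D_i;x)$ is larger than 2 whenever $x\in D_i$ lies on $n$ of the divisors. Then $X\setminus D$ is complete Kobayashi hyperbolic and is hyperbolically embedded in $X$.
\end{Theorem}

The hypothesis holds if $D_i\equiv d_iA_i$, where $d_i\ge 3$ and $A_i$ is ample and globally generated. Nothing beyond normal crossings is required of the position of the divisors. For example, the complement in $(\PP^1)^3$ of any five surfaces with simple normal crossings is hyperbolic if all entries of their tridegrees are at least 3. In Remark \ref{RemSharp} we show that the theorem fails for $2n-2$ divisors of arbitrarily large degree, and that it fails if the Seshadri constants are allowed to equal 2.

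Since $2n-1=n+2$ when $n=3$, each theorem establishes Levin's conjecture for the threefolds and divisors to which it applies. We do not prove the conjecture for all threefolds, since we are unable to dispense with a hypothesis at the $n$-fold points. The constant $c$ comes from a compactness argument and is not explicit. The rescalings have no known arithmetic counterpart, and we make no claim about integral points.

\section{Preliminaries on potential theory and value distribution}\label{SecPre}

\subsection{Subharmonic functions} We write $B(z,r)$ for the open disc in $\CC$ with center $z$ and radius $r$, and set $B_r=B(0,r)$. Lebesgue measure is denoted by $dA$, and ``almost everywhere'' refers to $dA$ unless another measure is named. The mean value of $u$ on the circle $|z|=r$ is written $\oint_ru$. We normalize the Laplacian so that $\Delta\log|z|$ is the unit mass at the origin, and regard $\Delta u$ as a measure or distribution, so that it is compatible with holomorphic changes of coordinates. Jensen's formula for a smooth function is then
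\begin{equation}\label{eqJensen}
\oint_ru=u(0)+\int_0^r\Delta u(B_s)\frac{ds}{s}.
\end{equation}
Given $a_1,\ldots,a_q\in[0,\infty]$, we denote the $k$-th largest of them by $a_{(k)}$. For a real number $t$, let $t^+=\max(t,0)$ and $t^-=\max(-t,0)$.

We will use the minimum principle in the following form. If $w\ge 0$ is locally integrable on a connected open set and $\Delta w\le 0$, then either $w=0$ almost everywhere or $w>0$ almost everywhere.

\begin{Lemma}\label{LemmaComp} Suppose that $w_k\ge 0$ are locally integrable functions on $B_2$ with $\Delta w_k\le\mu_k$, where the $\mu_k$ are positive measures on $B_2$ of uniformly bounded mass. Then there is a subsequence which either converges in $L^1_{\rm loc}$ and almost everywhere, or tends to $+\infty$ almost everywhere.
\end{Lemma}

\begin{proof} A sequence of subharmonic functions on a domain which is locally uniformly bounded above either tends to $-\infty$ locally uniformly or has a subsequence which converges in $L^1_{\rm loc}$ (Theorem 4.1.9 \cite{Ho}). The potentials $P_k=\log|\cdot|*\mu_k$ are uniformly bounded above on $B_2$ and are bounded in $L^1(B_2)$. We may thus assume that they converge in $L^1_{\rm loc}$ and almost everywhere. The functions $P_k-w_k$ are almost everywhere equal to subharmonic functions which are uniformly bounded above, and the same theorem applies to them.
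\end{proof}

\begin{Lemma}\label{LemmaDouble} There is an absolute constant $K_0$ such that if $\nu$ is a positive Radon measure on $\CC$ of infinite mass, then there are discs $B(z_k,r_k)$ with
$$
\nu(B(z_k,r_k))\rightarrow\infty\mbox{ and }\nu(B(z_k,2r_k))\le K_0\,\nu(B(z_k,r_k)).
$$
\end{Lemma}

\begin{proof} Choose $K_0$ so that a disc of radius $2r$ is covered by $K_0/2$ discs of radius $r/2$ whose centers lie in it. Begin with a disc of mass at least $k$. If a disc $B(z,r)$ violates the second condition, then one of the discs covering $B(z,2r)$ has more than twice the mass of $B(z,r)$, and we pass to that disc. The successive discs stay in a bounded set, so the process terminates.
\end{proof}

\subsection{Metrics and entire curves}\label{SSMetric} An entire curve in a complex variety is a nonconstant holomorphic map from $\CC$. Let $X$ be a complex projective variety. A Fubini--Study metric on an ample line bundle on $X$ is a root of the metric induced by a projective embedding given by a very ample power. If $f$ is an entire curve in $X$, then the curvature of such a metric pulls back to a smooth measure $\nu$ on $\CC$ which gives positive mass to every disc. If $s$ is a section with $s\circ f\not\equiv 0$, then
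\begin{equation}\label{eqPL}
\Delta(-\log\|s\circ f\|)=\nu-{\rm div}(s\circ f).
\end{equation}
The same formula holds for products and quotients of such metrics. Since $X$ is compact, the measures $\nu$ arising from any two Fubini--Study metrics, on any two ample line bundles, are bounded by constant multiples of each other.

We will need Vojta's form of Cartan's Second Main Theorem (\cite{V}, see also \cite{L} and \cite{RV}).

\begin{Theorem}\label{SMT}(Cartan, Vojta) Suppose that $\ell_1,\ldots,\ell_p$ are nonzero linear forms on $\CC^N$. There is a finite union $Z$ of proper linear subspaces of $\PP^{N-1}$ such that for every entire curve $f$ in $\PP^{N-1}$ which is not contained in $Z$,
$$
\oint_r\max_J\sum_{j\in J}-\log\|\ell_j\circ f\|\le (N+1)T_f(r)
$$
for all $r$ outside a set of finite Lebesgue measure. Here $J$ ranges over the sets of indices of linearly independent forms, and $T_f$ is the characteristic function of $f$.
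\end{Theorem}

The following criterion is due to Green (\cite{G}, Theorem 3.6.13 \cite{K}).

\begin{Theorem}\label{Green}(Green) Suppose that $D_1,\ldots,D_q$ are effective Cartier divisors on a complex projective variety $X$. Suppose that there is no entire curve $f$ in $X$ such that each $D_i$ either contains $f(\CC)$ or is disjoint from it. Then $X\setminus\bigcup D_i$ is complete hyperbolic and is hyperbolically embedded in $X$.
\end{Theorem}

\subsection{Seshadri constants}\label{SSSesh} Suppose that $L$ is an ample Cartier divisor on $X$ and that $\mathfrak a$ is the ideal sheaf of a subscheme supported at a point $x$. Let $\pi:X'\rightarrow X$ be the blow up of $\mathfrak a$, with $\mathfrak a\mathcal O_{X'}=\mathcal O_{X'}(-E)$. Define
$$
\epsilon(L;\mathfrak a)=\sup\{\tau\ge 0\mid \pi^*L-\tau E\mbox{ is nef}\}.
$$
The class $\pi^*L-\tau E$ is ample for small $\tau>0$, and hence for $0<\tau<\epsilon(L;\mathfrak a)$. When $\mathfrak a$ is the maximal ideal of $x$ we obtain the usual Seshadri constant $\epsilon(L;x)$.

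\section{Families of subharmonic functions}\label{SecFam}

In this section we study the limits which arise from an entire curve. No algebraic geometry is involved.

\begin{Definition}\label{DefFam} A family on a disc $B$ consists of positive Radon measures $\nu,\nu_1,\ldots,\nu_q$ on $B$ and functions $u_1,\ldots,u_q:B\rightarrow[0,\infty]$, defined almost everywhere, such that
\begin{enumerate}
\item[1)] $\nu\le\nu_i\le\Lambda\nu$ for some constant $\Lambda$ and all $i$,
\item[2)] each $u_i$ is either identically $+\infty$, or is locally integrable with $\Delta u_i=\nu_i$.
\end{enumerate}
The family is trivial if $\nu=0$. It is proportional if $\nu_i=\rho_i\nu$ for constants $\rho_i$.
\end{Definition}

\begin{Lemma}\label{LemmaTangent} Suppose that $(u_i,\nu_i,\nu)$ is a nontrivial family on $B$. Then there are $z_0\in B$, radii $r_k\rightarrow 0$ and constants $c_k>0$ with the following properties. Let $\psi_k(z)=z_0+r_kz$.
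\begin{enumerate}
\item[1)] The measures $c_k\psi_k^*\nu$ and $c_k\psi_k^*\nu_i$ have uniformly bounded mass on $B_2$, and converge weakly there to measures $\tilde\nu$ and $\tilde\nu_i$.
\item[2)] The functions $c_ku_i\circ\psi_k$ converge almost everywhere on $B_2$ to functions $\tilde u_i$.
\item[3)] $(\tilde u_i,\tilde\nu_i,\tilde\nu)$ is a nontrivial proportional family on $B_2$.
\end{enumerate}
\end{Lemma}

\begin{proof} Write $\nu_i=h_i\nu$ with $1\le h_i\le\Lambda$. By the differentiation theorem for Radon measures (Chapter 2 \cite{Ma}), $\nu$-almost every point $z_0$ satisfies
\begin{equation}\label{eqLeb}
\lim_{r\rightarrow 0}\frac{1}{\nu(B(z_0,r))}\int_{B(z_0,r)}|h_i-h_i(z_0)|\,d\nu=0
\end{equation}
for all $i$. The derivative of $dA$ with respect to $\nu$ is finite $\nu$-almost everywhere, so we may also assume that $\liminf_{r\rightarrow 0}\nu(B(z_0,r))/r^2>0$. Then there are $r_k\rightarrow 0$ with
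$$
\nu(B(z_0,2r_k))\le 8\,\nu(B(z_0,r_k)),
$$
since otherwise we would have $\nu(B(z_0,2^{-j}r))\le 8^{-j}\nu(B(z_0,r))$ for some $r>0$ and all $j$.

Let $c_k=1/\nu(B(z_0,r_k))$. The measure $c_k\psi_k^*\nu$ has mass 1 on $B_1$ and mass at most 8 on $B_2$. After passing to a subsequence, it converges weakly on $B_2$ to a measure $\tilde\nu\ne 0$. By (\ref{eqLeb}), $c_k\psi_k^*\nu_i$ converges to $h_i(z_0)\tilde\nu$. The remaining assertions follow from Lemma \ref{LemmaComp}.
\end{proof}

\begin{Lemma}\label{LemmaWall} Suppose that $(u_i,\rho_i\nu,\nu)$ is a nontrivial proportional family on $B$, with $\min_iu_i=0$ almost everywhere. Then there are a holomorphic coordinate $\zeta=s+\sqrt{-1}\,t$ which identifies an open subset of $B$ with a disc about the origin, and disjoint nonempty sets $P,Q\subset\{1,\ldots,q\}$, such that $\nu=\Delta t^+$ on this disc, and almost everywhere on it
$$
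u_i=\rho_it^+\mbox{ for }i\in P,\quad u_i=\rho_it^-\mbox{ for }i\in Q,\quad u_i>0\mbox{ for }i\not\in P\cup Q.
$$
\end{Lemma}

\begin{proof} We may discard the indices with $u_i\equiv+\infty$. The functions $u_i/\rho_i$ all have Laplacian $\nu$, so $u_i/\rho_i=U+h_i$ for a single function $U$ and harmonic functions $h_i$. Since $\min_iu_i=0$, we have that
\begin{equation}\label{eqMin}
u_i/\rho_i=h_i-\min_jh_j.
\end{equation}
In particular, $u_i$ is locally bounded, so $\nu$ has no atoms. The measure $\nu$ is supported on the union $\Sigma$ of the zero sets of those differences $h_i-h_j$ which are not identically zero. The critical points of these differences form a discrete set. Two nonsingular real analytic arcs through a point either agree near that point or meet only there. Thus outside a countable set, $\Sigma$ is locally a single nonsingular arc, and each of the differences has nonzero gradient.

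Choose a point $z_1$ in the support of $\nu$ which is not in this countable set. Near $z_1$, the ordering of the $h_i$ is constant on each of the two sides of $\Sigma$. Let $g_+$ and $g_-$ be the smallest of the $h_i$ on the respective sides. They are different functions, since $z_1$ is in the support of $\nu$, and they agree on $\Sigma$ near $z_1$. Then $t=g_--g_+$ is the imaginary part of a holomorphic coordinate centered at $z_1$. The lemma follows from (\ref{eqMin}), with $P=\{i\mid h_i=g_-\}$ and $Q=\{i\mid h_i=g_+\}$.
\end{proof}

The next statement is a variant, for comparable measures, of the potential theoretic result on which Eremenko and Sodin base their Second Main Theorem in \cite{ES}.

\begin{Corollary}\label{CorES} Suppose that a family has $q=2m+1$ members and that $u_{(m+1)}=0$ almost everywhere. Then the family is trivial.
\end{Corollary}

\begin{proof} Suppose not. The hypothesis passes to the limit in Lemma \ref{LemmaTangent}, so we may assume that the family is proportional. In Lemma \ref{LemmaWall}, $P$ is the set of indices for which $u_i$ vanishes on $t<0$, and $Q$ is the set for which $u_i$ vanishes on $t>0$. Thus each has at least $m+1$ elements. This is impossible since they are disjoint.
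\end{proof}

\section{Inequalities for the median}\label{SecIneq}

Throughout this section, $m\ge 1$ and $\Lambda\ge 1$ are fixed and $q=2m+1$. We consider smooth functions $u_i,u_i'$ for $1\le i\le q$, a smooth positive measure $\nu$ and a constant $b\ge 0$ which satisfy
\begin{equation}\label{eqHyp}
u_i\ge 0,\quad u_i'\ge 0,\quad |u_i-u_i'|\le b,\quad \Delta u_i\ge\nu,\quad \Delta u_i'\le\Lambda\nu.
\end{equation}
Two sets of functions are needed because the two bounds on the Laplacian will come from different metrics on the same line bundle.

\begin{Proposition}\label{PropLocal} For every $\eta>0$ there is a constant $C=C(m,\Lambda,\eta)$ such that whenever (\ref{eqHyp}) holds on $B_2$, we have
$$
\nu(B_1)\le C\int_{B_2}(u_{(m+1)}+b)\,dA+\eta\,\nu(B_2).
$$
\end{Proposition}

\begin{proof} Suppose not. After multiplying by constants, we obtain a sequence of data satisfying (\ref{eqHyp}) with $\nu^k(B_1)=1$ and $\nu^k(B_2)\le 1/\eta$, for which $b^k$ and $\int_{B_2}u^k_{(m+1)}dA$ tend to zero. We may assume that $\nu^k$ converges weakly on $B_2$ to a measure $\nu\ne 0$. By Lemma \ref{LemmaComp}, we may assume that each sequence $(u_i')^k$ converges almost everywhere to a function $u_i$, and that either $u_i\equiv+\infty$ or the convergence is also in $L^1_{\rm loc}$. The sequence $u_i^k$ has the same limit.

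If $u_i$ is locally integrable, then $\nu_i=\Delta u_i$ satisfies $\nu\le\nu_i\le\Lambda\nu$. If $u_i\equiv+\infty$, set $\nu_i=\nu$. We have produced a nontrivial family, and $u_{(m+1)}=0$ almost everywhere by Fatou's lemma. This contradicts Corollary \ref{CorES}.
\end{proof}

The following lemma supplies the scales at which we apply the proposition. It allows us to avoid any assumption on the order of growth.

\begin{Lemma}\label{LemmaGrowth} Suppose that $F$ is a smooth convex function on the real line with $F>0$ and $F'>0$. Let $\delta(x)=2F(x)/F'(x)$ and
$$
G=\{x\ge 0\mid F(x+4\delta(x))\le e^9F(x)\}.
$$
Then $G$ has infinite Lebesgue measure.
\end{Lemma}

\begin{proof} Let $x=\phi(s)$ be the inverse function of $s=\log F(x)$. It is defined for all $s\ge a=\log F(0)$, and tends to infinity with $s$. We have that $\phi'=F/F'=\delta/2$, and
$$
\phi''=\left(1-\frac{FF''}{(F')^2}\right)\phi'\le\phi'.
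$$
Thus $\phi(s+9)-\phi(s)\le e^9\phi'(s)$ for all $s\ge a$. If $\phi(s)\not\in G$, then we have the better bound $\phi(s+9)-\phi(s)\le 4\delta=8\phi'(s)$. Integrating over $a\le s\le R$, we obtain
$$
9\phi(R)-\int_a^{a+9}\phi(s)\,ds\le\int_a^R(\phi(s+9)-\phi(s))\,ds\le 8\phi(R)+e^9|G|.
$$
Now let $R$ tend to infinity.
\end{proof}

\begin{Theorem}\label{TheoremMedian} There is a constant $c_1=c_1(m,\Lambda)>0$ with the following property. Suppose that (\ref{eqHyp}) holds on $\CC$, and that $\nu(B_r)>0$ for all $r>0$. Let $T(r)=\int_0^r\nu(B_s)\frac{ds}{s}$. Then the set of $r\ge 1$ such that
$$
\oint_ru_{(m+1)}\ge c_1T(r)
$$
has infinite logarithmic measure.
\end{Theorem}

\begin{proof} Let $K=e^9$ and $\eta=1/(8K)$, let $C$ be the constant of Proposition \ref{PropLocal}, and define
$$
c_1=\frac{1}{256\pi CK(1+q\Lambda)}.
$$
Set $F(x)=T(e^x)$ and $M(x)=\oint_{e^x}u_{(m+1)}$. Then $F'(x)=\nu(B_{e^x})$, so Lemma \ref{LemmaGrowth} applies to $F$. By (\ref{eqJensen}), applied to the $u_i'$, there is a constant $C_1$ such that
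\begin{equation}\label{eqM}
M(x)\le C_1+q\Lambda F(x)\mbox{ for all }x,\mbox{ and }M(x)\le C_1\mbox{ for }x\le 0.
\end{equation}

Let $\nu^*=\exp^*\nu$ and $\sigma=(u_{(m+1)}\circ\exp+b)\,dA$. These measures have period $2\pi\sqrt{-1}$. Fix $x\in G$ and let $\delta=\delta(x)$. Pulling back (\ref{eqHyp}) by $z\mapsto\exp(\zeta+\delta z)$, we obtain from Proposition \ref{PropLocal} that
$$
\nu^*(B(\zeta,\delta))\le C\delta^{-2}\sigma(B(\zeta,2\delta))+\eta\,\nu^*(B(\zeta,2\delta))
$$
for all $\zeta\in\CC$. We integrate this over the rectangle $x-2\delta\le{\rm Re}\,\zeta\le x+\delta$, $0\le{\rm Im}\,\zeta\le 2\pi$, and use Fubini's theorem and periodicity. On the left, every point with real part in $[x-\delta,x]$ is counted with weight $\pi\delta^2$. On the right, only points with real part in $[x-4\delta,x+3\delta]$ are counted, and their weight is at most $4\pi\delta^2$. Writing $J=[x-4\delta,x+4\delta]$, we thus have that
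\begin{equation}\label{eqStrip}
F'(x)-F'(x-\delta)\le 8\pi C\delta^{-2}\int_J(M+b)+4\eta F'(x+3\delta).
\end{equation}
Now $\delta F'(x)=2F(x)$. Since $F$ is convex and positive,
$$
\delta F'(x-\delta)\le F(x)\mbox{ and }\delta F'(x+3\delta)\le F(x+4\delta)\le KF(x).
$$
Multiplying (\ref{eqStrip}) by $\delta$ and using $4\eta K=\frac{1}{2}$ and $|J|=8\delta$, we obtain
\begin{equation}\label{eqAv}
F(x)\le\frac{128\pi C}{|J|}\int_J(M+b)
\end{equation}
for all $x\in G$.

Let $E=\{x\ge 0\mid M(x)\ge c_1F(x)\}$, and suppose that $E$ has finite measure. By the Hardy--Littlewood maximal inequality, the centers of the intervals in which $E$ has density larger than $c_1$ form a set of finite measure. Since $G$ has infinite measure, there are arbitrarily large $x\in G$ with $|E\cap J|\le c_1|J|$. We have $F\le KF(x)$ on $J$, so by (\ref{eqM}),
$$
\frac{1}{|J|}\int_J(M+b)\le C_1+b+c_1KF(x)+c_1q\Lambda KF(x)
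$$
for these $x$. By (\ref{eqAv}) and the choice of $c_1$, it follows that $F(x)\le 256\pi C(C_1+b)$. This is a contradiction, since $F$ tends to infinity.
\end{proof}

\section{Degeneracy}\label{SecDeg}

In this section $X$ is a complex projective variety of dimension $n\ge 2$, which may be singular. Let $s_i$ be the canonical section of $\mathcal O_X(D_i)$. Suppose that $I$ is a set of $n$ indices and that $x$ is an isolated point of $\bigcap_{i\in I}D_i$. Then $e_x(D_I)$ is the Samuel multiplicity of the ideal of $\mathcal O_{X,x}$ generated by local equations of these divisors.

\begin{Theorem}\label{TheoremDeg} For all integers $n\ge 2$ and $\Lambda\ge 1$ there is a constant $c>0$ with the following property. Suppose that $D_1,\ldots,D_{2n-1}$ are effective ample Cartier divisors on an $n$-dimensional complex projective variety $X$, any $n$ of which meet in a finite set, and that
\begin{enumerate}
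\item[1)] there are an ample Cartier divisor $H$ and positive integers $t_i$ such that $t_iD_i-H$ and $\Lambda H-t_iD_i$ are ample for all $i$,
\item[2)] $e_x(D_I)\le c\,(D_I)$ for all sets $I$ of $n$ indices and all $x\in\bigcap_{i\in I}D_i$.
\end{enumerate}
Then there is a proper Zariski closed subset of $X$ which contains every entire curve in $X\setminus\bigcup D_i$.
\end{Theorem}

\begin{proof} Let $c_1=c_1(n-1,\Lambda)$ be the constant of Theorem \ref{TheoremMedian}. Choose an integer $a>4/c_1$, and set $c=\frac{1}{4}(a\Lambda)^{-n}$.

Choose Fubini--Study metrics on $H$, $t_iD_i-H$ and $\Lambda H-t_iD_i$. The expressions
$$
t_iD_i=H+(t_iD_i-H)=\Lambda H-(\Lambda H-t_iD_i)
$$
give two metrics on $\mathcal O_X(t_iD_i)$. Let $\lambda_i$ and $\lambda_i'$ be the functions $-\log\|s_i^{t_i}\|$ for these two metrics, with constants added to make them nonnegative. Their difference is bounded.

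We first bound $\lambda_{(n)}$ from above. Suppose that $|I|=n$ and $x\in\bigcap_{i\in I}D_i$. Let $\mathfrak b$ be the ideal of $\mathcal O_{X,x}$ generated by local equations of the $t_iD_i$ for $i\in I$. The intersection product of ample divisors increases when an ample divisor is added to one of them, so the multiplicity of $\mathfrak b$ satisfies
$$
e(\mathfrak b)=e_x(D_I)\prod_{i\in I}t_i\le c\,(D_I)\prod_{i\in I}t_i\le c\,\Lambda^n(H^n).
$$
Thus
$$
{\rm length}(\mathcal O_{X,x}/\mathfrak b^{ak})\le\frac{(H^n)}{4}\frac{k^n}{n!}+O(k^{n-1}).
$$
There are only finitely many pairs $(I,x)$. We can thus fix $k$ so that $kH$ is very ample and all of these lengths are at most $N/2$, where $N=\dim\Gamma(X,\mathcal O_X(kH))$. For each pair $(I,x)$, choose a basis $\mathcal B_{I,x}$ of $\Gamma(X,\mathcal O_X(kH))$ at least half of whose members lie in $\mathfrak b^{ak}$ at $x$. Such a member $\sigma$ satisfies
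$$
-\log\|\sigma\|\ge ak\min_{i\in I}\lambda_i-O(1)
$$
near $x$, and $-\log\|\sigma\|$ is bounded below on $X$ for every section $\sigma$. Away from a neighborhood of $\bigcap_{i\in I}D_i$, the function $\min_{i\in I}\lambda_i$ is bounded. Since $\lambda_{(n)}=\max_I\min_{i\in I}\lambda_i$, we have that
\begin{equation}\label{eqBasis}
\frac{Nak}{2}\lambda_{(n)}\le\max_{I,x}\sum_{\sigma\in\mathcal B_{I,x}}-\log\|\sigma\|+O(1)
\end{equation}
on $X$. Embed $X$ in $\PP^{N-1}$ by $|kH|$, and let $Z$ be the set given by Theorem \ref{SMT} for the members of all of the bases $\mathcal B_{I,x}$. Then $X\cap Z$ is a proper closed subset of $X$, since $X$ lies in no hyperplane.

Suppose that $f$ is an entire curve in $X\setminus\bigcup D_i$ which is not contained in $Z$. Let $\nu$ be the pull back by $f$ of the curvature of $H$, and let $T(r)$ be as in Theorem \ref{TheoremMedian}. The characteristic function of $f$ in $\PP^{N-1}$ is $kT(r)+O(1)$. Let $u_i=\lambda_i\circ f$ and $u_i'=\lambda_i'\circ f$. By (\ref{eqBasis}) and Theorem \ref{SMT},
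$$
\oint_ru_{(n)}\le\frac{2(N+1)}{Na}T(r)+O(1)\le\frac{4}{a}T(r)+O(1)
$$
outside a set of finite Lebesgue measure. On the other hand, (\ref{eqPL}) shows that the $u_i$ and $u_i'$ satisfy (\ref{eqHyp}), with $m=n-1$. Since $4/a<c_1$ and $T(r)$ tends to infinity, this contradicts Theorem \ref{TheoremMedian}.
\end{proof}

\begin{Remark} Condition 2) cannot simply be omitted when $n=2$, since the complement of three general lines in $\PP^2$ is $(\CC^*)^2$, which contains Zariski dense entire curves. For $n\ge 3$ and divisors in general position, Levin's conjecture predicts that it is unnecessary.
\end{Remark}

\section{Hyperbolicity}\label{SecHyp}

We now add to a family some functions $w_x$, which will record the proximity of the curve to the points where the largest number of divisors meet. These functions are not subharmonic, but their Laplacians are bounded above.

\begin{Definition}\label{DefMark} Let $m$ be an integer with $1\le m<q$, and let $\tau>0$. An $(m,\tau)$-marking of a family $(u_i,\nu_i,\nu)$ on $B$ consists of a finite set $S$, and for each $x\in S$ a set $I(x)$ of $m$ indices and a function $w_x:B\rightarrow[0,\infty]$, such that almost everywhere
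\begin{enumerate}
\item[1)] $u_{(m+1)}=0$,
\item[2)] $w_x\le u_i$ for $i\in I(x)$,
\item[3)] $\min(w_x,w_y)=0$ for $x\ne y$,
\item[4)] $u_{(m)}\le\max_{x\in S}w_x$, where the maximum is 0 if $S$ is empty,
\end{enumerate}
and such that
\begin{enumerate}
\item[5)] each $w_x$ is either identically $+\infty$, or is locally integrable with $\tau\Delta w_x\le\nu_i$ for all $i\in I(x)$.
\end{enumerate}
\end{Definition}

\begin{Proposition}\label{PropMark} Suppose that $m\ge 2$, and that either $q=2m$ and $\tau>1$, or $q=2m-1$ and $\tau>2$. Then a family with $q$ members which has an $(m,\tau)$-marking is trivial.
\end{Proposition}

\begin{proof} Suppose that the family is nontrivial. We rescale it as in Lemma \ref{LemmaTangent}, and apply Lemma \ref{LemmaComp} to the functions $c_kw_x\circ\psi_k$. Conditions 1) -- 5) pass to the limit, so we may assume that the family is proportional. We restrict to the disc of Lemma \ref{LemmaWall}, and use the notation of that lemma. By 1), each of $P$ and $Q$ has at least $q-m$ elements. We are free to shrink the disc, and to interchange $P$ and $Q$ by replacing $\zeta$ with $-\zeta$.

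Let $I$ be the complement of $Q$, which contains $P$. We will arrange that $|I|=m$, and that for some $\theta>1/\tau$,
\begin{equation}\label{eqSlope}
u_i\ge\theta\rho_it\mbox{ on the half disc $t>0$, for all }i\in I.
\end{equation}
First suppose that every index is in $P\cup Q$. Then one of the two sets has $m$ elements, and we may assume that it is $P$. Thus $I=P$, and we take $\theta=1$.

Otherwise $q=2m-1$, each of $P$ and $Q$ has $m-1$ elements, and there is one further index $j$. Choose $\theta$ with $1/\tau<\theta<1/2$. We need only verify (\ref{eqSlope}) for $i=j$, and we may assume that $u_j$ is locally integrable. Since $\Delta(|t|/2)=\Delta t^+=\nu$, we have that
$$
u_j/\rho_j=|t|/2+g
$$
where $g$ is harmonic. Since $u_j\ge 0$, we have $g(s,0)\ge 0$. After possibly replacing $\zeta$ with $-\zeta$, we have $\partial g/\partial t\ge 0$ at the origin. On a small disc we then have $\partial g/\partial t\ge\theta-\frac{1}{2}$. Thus $g(s,t)\ge(\theta-\frac{1}{2})t$ for $t>0$, which gives (\ref{eqSlope}).

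None of the $w_x$ is identically $+\infty$. If one were, then by 2) there would be $m$ indices with $u_i\equiv+\infty$, and together with an index in $P$ they would violate 1). The measure $\nu$ vanishes on the half disc $t>0$. By 5) and the minimum principle, each $w_x$ is either zero or positive almost everywhere on this half disc. By 3), at most one of them is positive there. Let $\rho=\min_{i\in I}\rho_i$. By 4) and (\ref{eqSlope}), there is an $x\in S$ such that
$$
w_x\ge\theta\rho\,t\mbox{ on the half disc }t>0.
$$
The $u_i$ with $i\in Q$ vanish on this half disc, so 2) shows that $I(x)=I$. Since $P$ is nonempty and is contained in $I$, 2) also shows that $w_x=0$ on the half disc $t<0$.

By 5), we have $\tau\Delta w_x\le\rho\nu=\rho\Delta t^+$. Thus the function
$$
w=w_x-\frac{\rho}{\tau}\,t^+
$$
satisfies $\Delta w\le 0$ on the whole disc. It is zero where $t<0$. It is positive where $t>0$, since $\theta>1/\tau$. This contradicts the minimum principle.
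\end{proof}

Suppose that $D_1,\ldots,D_q$ are effective ample Cartier divisors on a complex projective variety $X$, that no point lies on more than $m$ of them, and that $q>m$. Let $S$ be the set of points which lie on exactly $m$ of the divisors. It is finite, since an intersection of $m$ of the divisors is disjoint from an ample divisor. For $x\in S$, let $I(x)=\{i\mid x\in D_i\}$. Let $\mathfrak a_x$ be the ideal sheaf which is generated at $x$ by local equations of the $D_i$ for $i\in I(x)$, and is trivial away from $x$.

\begin{Theorem}\label{TheoremHyp} With the above notation, suppose that $m\ge 2$, that $q$ is $2m-1$ or $2m$, and that
$$
\epsilon(D_i;\mathfrak a_x)>2m+1-q
$$
for all $x\in S$ and $i\in I(x)$. Then $X\setminus\bigcup D_i$ is complete hyperbolic and is hyperbolically embedded in $X$.
\end{Theorem}

\begin{proof} Choose a rational number $\tau>2m+1-q$ which is less than all of the Seshadri constants in the statement. Give each $\mathcal O_X(D_i)$ a Fubini--Study metric, and let $\lambda_i=-\log\|s_i\|$, where $s_i$ is scaled so that $\lambda_i\ge 0$.

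For $x\in S$, let $\pi_x:X_x\rightarrow X$ be the blow up of $\mathfrak a_x$, with exceptional divisor $E_x$. For $i\in I(x)$, the class $\pi_x^*D_i-\tau E_x$ is ample by Subsection \ref{SSSesh}. A Fubini--Study metric on a multiple of this class and the metric on $\mathcal O_X(D_i)$ together determine a metric on $\mathcal O_{X_x}(E_x)$. Let $\lambda_{x,i}$ be minus the logarithm of the norm of the canonical section of $\mathcal O_{X_x}(E_x)$, with a constant added to make it nonnegative. We regard it as a function on $X$, equal to $+\infty$ at $x$. It is bounded outside any neighborhood of $x$, and differs from $\min_{j\in I(x)}\lambda_j$ by a bounded function near $x$. In particular, for fixed $x$ the $\lambda_{x,i}$ differ from one another by bounded functions. Let $\lambda_x$ be one of them. By compactness of $X$,
\begin{equation}\label{eqRel}
\begin{array}{ll}
\lambda_{(m+1)}=O(1),&\lambda_x\le\lambda_i+O(1)\mbox{ for }i\in I(x),\\
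\min(\lambda_x,\lambda_y)=O(1)\mbox{ for }x\ne y,\quad&\lambda_{(m)}\le\max_{x\in S}\lambda_x+O(1),
\end{array}
\end{equation}
where $\lambda_{(k)}$ is the $k$-th largest of $\lambda_1,\ldots,\lambda_q$.

We verify the hypothesis of Theorem \ref{Green}. Suppose that $f$ is an entire curve such that each $D_i$ either contains $f(\CC)$ or is disjoint from it. Let $\nu_i$ be the pull back by $f$ of the curvature of $\mathcal O_X(D_i)$, and let $u_i=\lambda_i\circ f$. Then either $u_i\equiv+\infty$ or $\Delta u_i=\nu_i$. By Subsection \ref{SSMetric}, there is a positive multiple $\nu$ of $\nu_1$ and a constant $\Lambda$ such that $\nu\le\nu_i\le\Lambda\nu$ for all $i$. Since $f$ is nonconstant, it lifts to a curve in $X_x$ which is not contained in $E_x$. Thus $\lambda_{x,i}\circ f$ is locally integrable. By (\ref{eqPL}) and the positivity of the curvature of $\pi_x^*D_i-\tau E_x$, we have that
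\begin{equation}\label{eqUpper}
\tau\Delta(\lambda_{x,i}\circ f)\le\nu_i\mbox{ for }i\in I(x).
\end{equation}

After replacing $f$ with $f\circ\exp$, we may assume that $\nu$ has infinite mass. Let $B(z_k,r_k)$ be the discs of Lemma \ref{LemmaDouble}. We pull back all of the measures and functions by $z\mapsto z_k+r_kz$, and divide them by $\nu(B(z_k,r_k))$. The resulting measures have uniformly bounded mass on $B_2$, and those coming from $\nu$ have mass 1 on $B_1$. By Lemma \ref{LemmaComp}, a subsequence converges to a nontrivial family on $B_2$.

By (\ref{eqUpper}) and Lemma \ref{LemmaComp}, we may assume that the functions coming from $\lambda_{x,i}\circ f$ converge as well. Since $\nu(B(z_k,r_k))$ tends to infinity, bounded terms disappear in the limit. Thus the limit $w_x$ of these functions does not depend on $i\in I(x)$. By (\ref{eqRel}) and (\ref{eqUpper}), the $w_x$ form an $(m,\tau)$-marking of the limit family. This contradicts Proposition \ref{PropMark}.
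\end{proof}

\begin{Corollary}\label{CorSNC} Suppose that $X$ is a nonsingular complex projective variety of dimension $n\ge 2$, and that $D=D_1+\cdots+D_{2n-1}$ is a simple normal crossings divisor with each $D_i$ ample. Suppose that $\epsilon(D_i;x)>2$ whenever $x\in D_i$ lies on $n$ of the divisors. Then $X\setminus D$ is complete hyperbolic and is hyperbolically embedded in $X$. In particular, this is so if $D_i\equiv d_iA_i$, where $d_i\ge 3$ and $A_i$ is ample and globally generated.
\end{Corollary}

\begin{proof} Take $m=n$ in Theorem \ref{TheoremHyp}. Since $D$ has normal crossings, $\mathfrak a_x$ is the maximal ideal of $x$. The last statement holds because $\epsilon(A_i;x)\ge 1$ at every point (Example 5.1.18 \cite{La}).
\end{proof}

\begin{Remark}\label{RemSharp} The number of divisors in Corollary \ref{CorSNC} cannot be lowered, however positive they are. Let $\ell$ be the line $z_2=\cdots=z_n=0$ in $\PP^n$, and let $p=(1:0:\cdots:0)$ and $p'=(0:1:0:\cdots:0)$. Fix $d\ge 2$, and let $G_{ij}$ be general forms of degree $d-1$. Define $D_i$ by the form
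$$
z_1^d+\sum_{j=2}^nz_jG_{ij}\mbox{ for }1\le i\le n-1,\qquad z_0^d+\sum_{j=2}^nz_jG_{ij}\mbox{ for }n\le i\le 2n-2.
$$
By Bertini's theorem, their sum has simple normal crossings away from $p$ and $p'$. Exactly $n-1$ of them pass through each of these two points, and their linear terms there are general linear forms in $z_2,\ldots,z_n$. Thus the sum has simple normal crossings everywhere. All of the Seshadri constants are equal to $d$, but the complement contains $\ell\setminus\{p,p'\}\cong\CC^*$.

The bounds on the Seshadri constants in Theorem \ref{TheoremHyp} are also optimal. Take $d=2$ above, and add the quadric $z_0z_1+\sum_{j\ge 2}z_jG_j=0$, where the $G_j$ are general linear forms. It meets $\ell$ transversally at $p$ and $p'$. We obtain $2n-1$ quadrics with simple normal crossings, whose Seshadri constants are all 2, and whose complement still contains $\CC^*$. For $q=2n$, take $2n$ hyperplanes in general position, whose Seshadri constants are all 1. The line joining the common point of the first $n$ to the common point of the last $n$ meets their union only in these two points.
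\end{Remark}

\end{document}
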